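\documentclass[reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newenvironment{continued}[1]{\par\medskip\noindent\emph{Example \ref{#1} (continued).}}{\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\de}{{\,\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}

\title{Uniqueness for the DLSS equation with nonlinear mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{DLSS equation, Nonlinear mobility, Uniqueness, Evolution variational inequality (EVI), Contraction, Positivity}
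\subjclass[2020]{35A02, 35K25, 35K65, 47H20}

\begin{document}

\begin{abstract}
We study the equation $\partial_t\rho=-\partial_{xx}(\rho^\alpha\partial_{xx}\log\rho)$ on the circle, for which Mielke, Schlichting, and Stephan left uniqueness open when $\alpha\neq1$. For $7/8\le\alpha\le5/3$ we prove that weak solutions, with or without vacuum, satisfy an evolution variational inequality for an explicit cost. They contract this cost and are unique. For $\alpha\ge5/3$ we prove that smooth positive solutions never develop vacuum. Together with a weak--strong principle, this gives uniqueness of weak solutions with smooth positive data for every $\alpha\ge7/8$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\paragraph{\em\bfseries Context}
Let $\T=\R/\mathbb Z$ and $\alpha>0$. The equation
\begin{equation}\label{eq:main}
\partial_t\rho=-\partial_{xx}\big(\rho^\alpha\,\partial_{xx}\log\rho\big)\quad\text{on }(0,T)\times\T
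\end{equation}
was derived by Mielke, Schlichting, and Stephan \cite{MiSS25} as the continuum limit of the reaction network $X_{k-1}+X_{k+1}\rightleftharpoons2X_k$. It is the gradient flow of the entropy $\int\rho\log\rho$ for a second-order transport geometry with mobility $\rho^\alpha$. For $\alpha=1$ it is the Derrida--Lebowitz--Speer--Spohn (DLSS) equation \cite{DLSS91}.

For $\alpha\ne1$, the introduction of \cite{MiSS25} describes uniqueness as entirely open. No comparison principle is available, the coefficient $\rho^{\alpha-1}$ of the fourth derivative vanishes or blows up at vacuum, and the gradient structure lacks the convexity on which the usual arguments rest.
\medskip

\paragraph{\em\bfseries Main contributions}
We consider weak solutions with $\rho^{\alpha/2}\in L^2(0,T;H^2(\T))$. This is the regularity given by finite entropy dissipation, and no upper or lower bound on $\rho$ is assumed. We compare solutions through the cost
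\begin{equation}\label{eq:cost}
c(\rho,\tilde\rho)=\frac12\int_\T(\rho^\gamma-\tilde\rho^\gamma)^2\de x,\qquad\gamma=\frac{4+\alpha}8,
\end{equation}
which does not come from the gradient structure. For $7/8\le\alpha\le5/3$, we show that every weak solution with datum in $L^{2\gamma}(\T)$ satisfies an evolution variational inequality (EVI) for $c$, tested against smooth positive states. In Theorem \ref{thm:contraction} we deduce that
\begin{equation}\label{eq:contraction}
c(\rho_t,\tilde\rho_t)\le c(\rho_s,\tilde\rho_s)\quad\forall\,0\le s\le t\le T
\end{equation}
for any two such solutions, and hence uniqueness. The upper endpoint is close to the best possible for costs of this kind. By Proposition \ref{prop:limit}, no increasing function can replace $\rho^\gamma$ in \eqref{eq:cost} once $\alpha>1+1/\sqrt2\approx1.707$.

Larger exponents need a different argument. For every $\alpha\ge5/3$ we show that
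\[
\int_\T\big(\partial_x\rho^{(\alpha-1)/3}\big)^2\de x\qquad\text{and}\qquad\int_\T\rho^{1-\alpha}\de x
\]
do not increase along smooth positive solutions, which rules out vacuum. In Theorem \ref{thm:positive} we conclude that smooth positive data have a unique weak solution for all $\alpha\ge7/8$. This includes the whole degenerate range $\alpha>1$.

These results do not settle every case. For $\alpha<7/8$ we only obtain weak--strong uniqueness, and for $\alpha>5/3$ we do not treat data that are rough or contain vacuum.

Three exponents illustrate the results.

\begin{example}[Linear mobility, $\alpha=1$]\label{ex:dlss}
The DLSS equation describes interface fluctuations and quantum drift-diffusion. It is known to contract the Hellinger distance, which corresponds to the power $1/2$ in \eqref{eq:cost}.
\end{example}

\begin{example}[Moving fronts, $\alpha=3/2$]\label{ex:front}
For $\alpha>1$, the equation on the line has travelling fronts that vanish to order $3/(\alpha-1)$ at a free boundary, see \cite[Section 1]{MiSS25}. For $\alpha=3/2$ they are multiples of $(Vt-x)_+^6$ with $V>0$.
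\end{example}

\begin{example}[Mass action, $\alpha=2$]\label{ex:mass}
Mass-action kinetics in the reaction network leads to $\alpha=2$. Equation \eqref{eq:main} then reads $\partial_t\rho=(\partial_{xx}\rho)^2-\rho\,\partial_x^4\rho$.
\end{example}

\paragraph{\em\bfseries Related work}
For $\alpha=1$, positive solutions were studied in \cite{BLS94}, and global weak solutions were constructed in \cite{JM08,GST09}. Monotonicity in the variable $\sqrt\rho$ goes back to J\"ungel and Pinnau \cite{JP01}. Fischer \cite{Fis13} used it to prove uniqueness when $\rho^{1/2},\rho^{1/4}\in L^2(0,T;H^2)$.

The closest work is that of Matthes, Savar\'e, and Schlichting \cite{MaSS26}. They prove maximal monotonicity for $\alpha=1$ and identify weak solutions with integral solutions in the sense of B\'enilan \cite{Ben72}. Section \ref{sec:evi} follows the same general route, and its comparison with an implicit scheme is the classical one of \cite{CL71,Ben72}. The Hellinger distance cannot be used when $\alpha\neq1$, see Remark \ref{rem:hellinger}, so the main new step is to find a cost that can.

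Contraction estimates for powers of the density were obtained for the second-order porous medium equation in \cite{CJM16}. Our algebraic computations use the systematic integration by parts of \cite{JM06}, applied here also to the linearized equation. Weighted first-order Lyapunov functionals for thin films appear in \cite{Lau05}. Excluding vacuum through an $H^1$ bound and a negative moment is an idea of Bernis and Friedman \cite{BF90}.
\medskip

\paragraph{\em\bfseries Plan of the paper}
\textbf{Section \ref{sec:weak}} defines weak solutions and provides a chain rule. \textbf{Section \ref{sec:evi}} proves \eqref{eq:contraction}: we establish monotonicity in Section \ref{sec:mono}, derive the EVI in Section \ref{sec:derive}, and conclude in Section \ref{sec:scheme}. The limits of this approach are discussed in Section \ref{sec:range}. \textbf{Section \ref{sec:positive}} treats positive data, with weak--strong uniqueness in Section \ref{sec:ws} and the absence of vacuum in Section \ref{sec:vacuum}.

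\section{Weak solutions and their entropies}\label{sec:weak}

\paragraph{\em\bfseries Basic notation}
We write $\rho_t$ for the density at time $t$. Unmarked integrals are over $\T$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\T)$. On functions of $(t,x)$, a prime means $\partial_x$. Given $\rho\ge0$, we set
\[
U=\rho^\alpha,\qquad y=\rho^{\alpha/2},\qquad\ell=\log U,\qquad q=|\ell''|+\ell'^2,\qquad\nu=1-\frac1\alpha .
\]
Expressions involving derivatives of $\ell$ are computed on $\{\rho>0\}$ and extended by zero. In particular,
\begin{equation}\label{eq:yl}
y\ell''=2y''-2\frac{y'^2}y,\qquad y\ell'^2=4\frac{y'^2}y .
\end{equation}
Equation \eqref{eq:main} reads $\partial_t\rho=-\alpha^{-1}(U\ell'')''$. For smooth positive solutions it is equivalent to
\begin{equation}\label{eq:ell}
\partial_t\ell=-U^{\nu-1}(U\ell'')''=-e^{\nu\ell}\big(\ell''''+2\ell'\ell'''+\ell''^2+\ell'^2\ell''\big).
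\end{equation}
This equation is quasilinear and parabolic, so every smooth datum has a smooth solution for a short time \cite{MM12}.

\subsection{Definition and integration by parts}

The next lemma collects familiar facts on non-negative $H^2$ functions.

\begin{lemma}[Integration by parts across vacuum]\label{lem:ibp}
Let $0\le y\in H^2(\T)$. Then $\|yq\|\le C\|y''\|$. If $\theta\in C^1(\R)$ and its derivative $\dot\theta$ are bounded, then
\begin{equation}\label{eq:ibp}
\int U\big[3\theta(\ell)\ell'^2\ell''+(\theta(\ell)+\dot\theta(\ell))\ell'^4\big]=0 .
\end{equation}
Moreover, $\int U\ell''^2\ge4\|y''\|^2$.
\end{lemma}

\begin{proof}
For $\delta>0$ we have $\int y'^4/(y+\delta)^2=3\int y'^2y''/(y+\delta)$. Hence $\|y'^2/y\|\le3\|y''\|$, and the first claim follows from \eqref{eq:yl}.

On each component of $\{y>0\}$, the integrand in \eqref{eq:ibp} is integrable and is the derivative of $F=\theta(\ell)U\ell'^3$. Thus $F$ has a limit at each endpoint. This limit is zero, because $F\ell'$ is integrable near the endpoint while $\ell'$ is not. This proves \eqref{eq:ibp}.

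Finally, $2y''=y(\ell''+\ell'^2/2)$ a.e., so \eqref{eq:ibp} with $\theta=1$ gives $4\|y''\|^2=\int U(\ell''^2-\ell'^4/12)$.
\end{proof}

\begin{definition}[Admissible curve, weak solution]\label{def:weak}
A curve $(\rho_t)_{t\in[0,T]}$ of non-negative functions in $L^1(\T)$ is \emph{admissible with control} $g\in L^2((0,T)\times\T)$ if $y\in L^2(0,T;H^2(\T))$ and
\begin{equation}\label{eq:weak}
\int(\rho_t-\rho_0)\varphi=\int_0^t\!\!\int yg\,\varphi''\quad\forall\,t\in[0,T],\ \varphi\in C^\infty(\T).
\end{equation}
It is a \emph{weak solution} of \eqref{eq:main} if this holds with $g=-\alpha^{-1}y\ell''$.
\end{definition}

By \eqref{eq:yl}, the flux $yg$ of a weak solution is the one in \cite[Result C]{MiSS25}. Taking $\varphi=1$ shows that mass is conserved.

\begin{remark}[On the regularity class]
The function $\rho=|\sin\pi x|^{2/\alpha}$ has $U\ell''=-2\pi^2$ a.e., so it is a stationary distributional solution. It is excluded by Definition \ref{def:weak}, since $y\notin H^2(\T)$. For $\alpha=1$ this is the example behind the non-uniqueness result of \cite{JM08}.
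\end{remark}

\subsection{Chain rule}

\begin{lemma}[Chain rule]\label{lem:chain}
Let $\rho$ be admissible with control $g$, and let $0\le\varphi\in C^\infty(\T)$. Let $\beta\in C([0,\infty))\cap C^3((0,\infty))$ be convex or concave, with $\beta(\rho_0)\in L^1(\T)$. Assume that, on the space-time set $\{\rho>0\}$,
\begin{enumerate}
\item[\rm(1)] $|yg|\big(\rho|\beta''(\rho)|+\rho^2|\beta'''(\rho)|\big)q$ is integrable;
\item[\rm(2)] either $\varphi$ is constant or $|yg|\big(|\beta'(\rho)|+\rho|\beta''(\rho)|\big)$ is integrable.
\end{enumerate}
Then
\begin{equation}\label{eq:chain}
\int\big(\beta(\rho_t)-\beta(\rho_0)\big)\varphi=\int_0^t\!\!\int_{\{\rho>0\}}yg\,\big(\beta'(\rho)\varphi\big)''\quad\forall\,t\in[0,T].
\end{equation}
\end{lemma}

\begin{remark}[Existence and energy-dissipation solutions]\label{rem:edi}
For probability densities $\rho_0$ of finite entropy, \cite[Results A and B]{MiSS25} provide, as limits of the reaction network, admissible curves with flux $j=yg$ such that
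\[
\int\rho_T\log\rho_T-\int\rho_0\log\rho_0+\frac12\int_0^T\!\!\int\big(g^2+\alpha^{-2}U\ell''^2\big)\le0 .
\]
By \eqref{eq:chain} with $\beta(r)=r\log r$ and $\varphi=1$, the left-hand side equals $\frac12\int_0^T\|g+\alpha^{-1}y\ell''\|^2\de t$. These curves are therefore weak solutions, and our uniqueness theorems apply to them. Other masses are reached by the scaling $\rho_t\mapsto k\rho_{k^{\alpha-1}t}$. The uniqueness proofs do not use this existence result.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
In Steps 1 and 2 we assume that $\beta''$ is supported in $[1/R,R]$ for some $R>1$. Step 3 removes this restriction.

\emph{Step 1: mollification.} Let $\eta(h)=1/(\pi\cosh h)$, so that $\int_\R\eta=1$ and $|\eta'|,|\eta''|\le\eta$. A superscript $\delta$ denotes convolution in space with $\delta^{-1}\eta(\cdot/\delta)$. By \eqref{eq:weak}, $\partial_t\rho^\delta=((yg)^\delta)''$, whence
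\begin{equation}\label{eq:moll}
\int\big(\beta(\rho^\delta_t)-\beta(\rho^\delta_0)\big)\varphi=\int_0^t\!\!\int(yg)^\delta\big(\beta'(\rho^\delta)\varphi\big)''.
\end{equation}
The left-hand side converges as $\delta\downarrow0$, because $\beta$ is Lipschitz. At a.e.\ time, $(yg)^\delta\to yg$ in $L^2$, and $\rho^\delta\to\rho$ both uniformly and in $H^2_{\rm loc}(\{\rho>0\})$. Hence $\beta'(\rho^\delta)\to\beta'(\rho)$ in $H^2(\T)$, and the inner integral on the right converges. It remains to dominate it.

\emph{Step 2: domination.} Fix such a time. Let $A$ be the sum of the centered Hardy--Littlewood maximal functions of $y''$ and $g$. We claim that
\begin{equation}\label{eq:dom}
|(yg)^\delta|\,\big(|(\rho^\delta)''|+|(\rho^\delta)'|^2\big)\le CA^2\quad\text{on }\{1/R\le\rho^\delta\le R\},
\end{equation}
with $C=C(\alpha,R)$. Given this, the integrand on the right of \eqref{eq:moll} is bounded by a multiple of $A^2+|(yg)^\delta|$. By the maximal theorem, its space integral is bounded by a multiple of $\|y\|_{H^2}^2+\|g\|^2$, which is integrable in time.

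Fix $x$ in the set in \eqref{eq:dom} and write $A=A(x)$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
|y(x+h)-y(x)-y'(x)h|\le2Ah^2\quad\forall\,h\in\R .
\end{equation}
Since $y\ge0$, it follows that
\begin{equation}\label{eq:taylor2}
y'(x)^2\le8Ay(x),\qquad y(x+h)\le2y(x)+4Ah^2 .
\end{equation}
As $\rho^\delta(x)\le R$, some $h\in[0,\delta]$ satisfies $y(x+h)+y(x-h)\le C$. Then \eqref{eq:taylor} yields $y(x)\le C(1+\delta^2A)$. The function $(1+h^2)\eta(h)$ has an integrable, radially decreasing majorant, so \eqref{eq:taylor2} gives
\begin{equation}\label{eq:flux}
|(yg)^\delta(x)|\le C(1+\delta^2A)A .
\end{equation}
From \eqref{eq:taylor2} we also get $1/R\le\rho^\delta(x)\le C(y(x)+\delta^2A)^{2/\alpha}$. We can thus fix $\varepsilon=\varepsilon(\alpha,R)\in(0,1)$ such that $\delta^2A<\varepsilon$ implies $\varepsilon\le y(x)\le C$.

If $\delta^2A\ge\varepsilon$, we use $|(\rho^\delta)'(x)|\le R/\delta$ and $|(\rho^\delta)''(x)|\le R/\delta^2$, which follow from the choice of $\eta$. Together with \eqref{eq:flux} they give \eqref{eq:dom}.

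If $\delta^2A<\varepsilon$, then $|\rho'(x)|\le C\sqrt A$ and
\[
|\rho(x+h)-\rho(x)-\rho'(x)h|\le C\big(Ah^2+(Ah^2)^{1+2/\alpha}\big).
\]
For $Ah^2\le1$ this follows from \eqref{eq:taylor} by expanding $r\mapsto r^{2/\alpha}$ at $y(x)$. For $Ah^2>1$ it follows from \eqref{eq:taylor2}. Integrating against the first two derivatives of the kernel, we get $|(\rho^\delta)''(x)|+|(\rho^\delta)'(x)|^2\le CA$, and \eqref{eq:dom} follows again from \eqref{eq:flux}.

\emph{Step 3: general $\beta$.} Choose $\chi_n\in C_c^\infty((0,\infty))$ with $0\le\chi_n\uparrow1$, $\chi_n=1$ on $[1/n,n]$, and $|r\chi_n'(r)|\le C$. Define $\beta_n$ by $\beta_n''=\chi_n\beta''$, $\beta_n(1)=\beta(1)$, and $\beta_n'(1)=\beta'(1)$. Then $\beta_n\to\beta$ monotonically on $[0,\infty)$, and $|\beta_n'|\le|\beta'|+|\beta'(1)|$. Moreover,
\[
(\beta_n'(\rho))'=\frac{\rho\beta_n''(\rho)}\alpha\,\ell',\qquad
(\beta_n'(\rho))''=\frac{\rho\beta_n''(\rho)}\alpha\,\ell''+\frac{\rho\beta_n''(\rho)+\rho^2\beta_n'''(\rho)}{\alpha^2}\,\ell'^2 .
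\]
We pass to the limit in \eqref{eq:chain} for $\beta_n$. On the left we use monotone convergence. On the right we use dominated convergence, with (1), (2), and $|\ell'|\le1+q$.
\end{proof}

\section{Uniqueness via an evolution variational inequality}\label{sec:evi}

Except in Section \ref{sec:range}, we assume here that $7/8\le\alpha\le5/3$. We set
\begin{equation}\label{eq:exponents}
\sigma=\frac\gamma\alpha=\frac18+\frac1{2\alpha},\qquad m=\frac{\gamma-1}\alpha=\frac18-\frac1{2\alpha}\in\Big[-\frac9{20},-\frac7{40}\Big].
\end{equation}
Note that $\sigma+m=1/4$ and $1/2<\gamma<1$. Let $\calC$ be the convex set of smooth positive functions on $\T$. In the variable $u=\rho^\gamma=U^\sigma$, equation \eqref{eq:main} becomes $\partial_tu+N(u)=0$, where
\[
N(u):=\sigma U^m(U\ell'')''\quad\text{for }u=U^\sigma=e^{\sigma\ell}\in\calC .
\]

\begin{theorem}[Contraction and uniqueness]\label{thm:contraction}
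Let $7/8\le\alpha\le5/3$, and let $\rho,\tilde\rho$ be weak solutions of \eqref{eq:main} with $\rho_0,\tilde\rho_0\in L^{1+\alpha/4}(\T)$. Then $\rho^\gamma,\tilde\rho^\gamma\in C([0,T];L^2(\T))$ and \eqref{eq:contraction} holds. In particular, $\rho_0=\tilde\rho_0$ implies $\rho=\tilde\rho$.
\end{theorem}

\begin{continued}{ex:dlss}
For $\alpha=1$ the theorem shows that $\|\rho_t^{5/8}-\tilde\rho_t^{5/8}\|$ is non-increasing, in addition to the Hellinger distance.
\end{continued}

\begin{continued}{ex:front}
For $\alpha=3/2$ we have $\gamma=11/16$. Every non-negative datum in $L^{11/8}(\T)$ has a unique weak solution, whatever the shape of its support.
\end{continued}

The proof is completed in Section \ref{sec:scheme}. It never tests one weak solution against another. Each of them is compared with the same smooth discrete solution.

\subsection{Monotonicity on smooth positive states}\label{sec:mono}

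\begin{proposition}[Monotonicity]\label{prop:mono}
For $u\in\calC$ and $v\in C^\infty(\T)$ we have $\langle DN(u)v,v\rangle\ge0$. Consequently,
\begin{equation}\label{eq:mono}
\langle N(u)-N(z),u-z\rangle\ge0\quad\forall\,u,z\in\calC .
\end{equation}
\end{proposition}

\begin{proof}
Write $v=\sigma u\zeta$, so that $\zeta$ is the corresponding variation of $\ell$. Then
\[
DN(u)v=\sigma U^m\Big[\big(U(\zeta''+\ell''\zeta)\big)''+m\zeta(U\ell'')''\Big].
\]
Since $uU^m=U^{1/4}$, two integrations by parts give
\begin{equation}\label{eq:form}
\sigma^{-2}\langle DN(u)v,v\rangle=\int U(\zeta''+\ell''\zeta)(U^{1/4}\zeta)''+m\int U\ell''(U^{1/4}\zeta^2)''.
\end{equation}
Introduce the variables
\[
X=\zeta'',\qquad Y=\ell'\zeta',\qquad Z=\ell''\zeta,\qquad W=\tfrac14\ell'^2\zeta .
\]
We have
\begin{align*}
(U^{1/4}\zeta)''&=U^{1/4}\big(X+\tfrac12Y+\tfrac14Z+\tfrac14W\big),\\
\ell''(U^{1/4}\zeta^2)''&=U^{1/4}\big(2XZ+2\ell''\zeta'^2+YZ+\tfrac14Z^2+\tfrac14ZW\big).
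\end{align*}
The following three expressions have integral zero:
\begin{align*}
(U^{5/4}\ell'\zeta'^2)'&=U^{5/4}\big(\ell''\zeta'^2+2XY+\tfrac54Y^2\big),\\
(U^{5/4}\ell'^2\zeta\zeta')'&=U^{5/4}S_1,\qquad S_1:=4XW+Y^2+2YZ+5YW,\\
(U^{5/4}\ell'^3\zeta^2)'&=U^{5/4}S_2,\qquad S_2:=8YW+12ZW+20W^2 .
\end{align*}
We use the first one to eliminate $\ell''\zeta'^2$. For any $\lambda,\mu\in\R$, the right-hand side of \eqref{eq:form} then equals $\int U^{5/4}Q_{m,\lambda,\mu}$, where
\begin{align*}
Q_{m,\lambda,\mu}={}&(X+Z)\big(X+\tfrac12Y+\tfrac14Z+\tfrac14W\big)\\
&+m\big(2XZ-4XY-\tfrac52Y^2+YZ+\tfrac14Z^2+\tfrac14ZW\big)+\lambda S_1+\mu S_2 .
\end{align*}
For $(m,\lambda,\mu)=(-\frac7{40},\frac18,\frac1{80})$ and $(m,\lambda,\mu)=(-\frac9{20},\frac{21}{100},\frac9{200})$, the matrices of this quadratic form in $(X,Y,Z,W)$ are, respectively,
\[
\frac1{320}\begin{pmatrix}320&192&144&120\\192&180&92&116\\144&92&66&57\\120&116&57&80\end{pmatrix},
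\qquad
\frac1{800}\begin{pmatrix}800&920&140&436\\920&1068&188&564\\140&188&110&271\\436&564&271&720\end{pmatrix}.
\]
Gaussian elimination on the two integer matrices gives the pivots
\[
320,\ \frac{324}5,\ \frac{58}{81},\ \frac{245}{58}\qquad\text{and}\qquad800,\ 10,\ \frac{63}5,\ \frac{6679}{175},
\]
so both are positive definite. The form is affine in $(m,\lambda,\mu)$. It is therefore positive definite on the segment joining the two triples, which covers every $m$ in \eqref{eq:exponents}. This proves the first claim. Integrating it along the segment from $z$ to $u$ gives \eqref{eq:mono}.
\end{proof}

\subsection{Weak solutions satisfy the EVI}\label{sec:derive}

We first show that weak solutions automatically dissipate $\int\rho^{2\gamma}$ and $-\int\rho^\gamma$ at an integrable rate.

\begin{lemma}[Additional integrability]\label{lem:integr}
If $\rho$ is a weak solution with $\rho_0\in L^{2\gamma}(\T)$, then
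\[
\int_0^T\!\!\int\big(U^{1+m}+U^{5/4}\big)q^2<\infty .
\]
\end{lemma}

\begin{proof}
Let $\theta\in C^1(\R)$ be positive and bounded, with $s:=\dot\theta/\theta\in[-\frac12,\frac14]$. Define $\beta\ge0$ by
\[
r\beta''(r)=\alpha^2\theta(\alpha\log r),\qquad\beta(1)=\beta'(1)=0 .
\]
Then $\beta$ is convex, continuous at $0$, and grows at most like $r\log r$. Lemma \ref{lem:chain} applies with $\varphi=1$, since $Uq^2$ is integrable. Adding one quarter of \eqref{eq:ibp}, we obtain
\begin{align*}
\int\beta(\rho_0)-\int\beta(\rho_T)&=\int_0^T\!\!\int\theta U\big(\ell''^2+s\ell'^2\ell''\big)\\
&=\int_0^T\!\!\int\theta U\Big(\ell''^2+\big(s+\tfrac34\big)\ell'^2\ell''+\tfrac{1+s}4\ell'^4\Big),
\end{align*}
with $\theta$ and $s$ evaluated at $\ell$. On $[-\frac12,\frac14]$ we have $(s+\frac34)^2<1+s$. Hence, with an absolute constant,
\[
\int_0^T\!\!\int\theta(\ell)Uq^2\le C\int\beta(\rho_0).
\]

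For $\theta=(e^\ell+\delta)^m$ we have $\beta''(r)\le\alpha^2r^{\gamma-2}$, so $\beta(r)\le C(1+r)$ uniformly in $\delta>0$. For $\theta=(e^{-\ell}+\delta)^{-1/4}$ we have $\beta''(r)\le\alpha^2r^{2\gamma-2}$, so $\beta(r)\le C(1+r^{2\gamma})$ uniformly in $\delta>0$. Both choices satisfy the conditions on $\theta$. We conclude by monotone convergence as $\delta\downarrow0$.
\end{proof}

\begin{proposition}[EVI]\label{prop:evi}
Let $\rho$ be a weak solution with $\rho_0\in L^{2\gamma}(\T)$, and let $u=\rho^\gamma$. Then $u\in C([0,T];L^2(\T))$ and
\begin{equation}\label{eq:evi}
\frac12\|u_t-z\|^2-\frac12\|u_s-z\|^2\le\int_s^t\langle N(z),z-u_r\rangle\de r\quad\forall\,0\le s\le t\le T,\ z\in\calC .
\end{equation}
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:chain} with $\beta(r)=r^{2\gamma}/2$ and $\varphi=1$, and then with $\beta(r)=r^\gamma$ and $\varphi=z$. Its hypotheses hold if $U^{5/4}q^2$ and $U^{1+m}(q+q^2)$ are integrable. This follows from Lemma \ref{lem:integr} and $U^{1+m}\le1+y^2$.

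Thus $\|u_t\|^2$ and $\langle u_t,z\rangle$ are continuous in $t$. Since $\calC$ spans a dense subspace of $L^2(\T)$, the curve $u$ is continuous in $L^2(\T)$. Subtracting the two identities, we find
\[
\frac12\|u_t-z\|^2-\frac12\|u_s-z\|^2=-\int_s^tB(u_r)\de r,\qquad B(u):=\sigma\int_{\{u>0\}}U\ell''\big(U^m(u-z)\big)''.
\]
It remains to prove that, at a.e.\ time,
\begin{equation}\label{eq:B}
B(u)\ge\langle N(z),u-z\rangle .
\end{equation}
If $u\in\calC$, then $B(u)=\langle N(u),u-z\rangle$ and \eqref{eq:B} is \eqref{eq:mono}. We reduce to this case by approximation.

Fix a time at which $y\in H^2(\T)$ and $\int U^{1+m}q^2<\infty$, and let $p=U^{(1+m)/2}$. Both $p''$ and $p'^2/p$ are square integrable on $\{p>0\}$. On a component $I$ of this set, $p'$ therefore has limits at the endpoints. They vanish, since otherwise $p'^2/p\notin L^2(I)$. Hence $p\mathbf1_I\in H^2(\T)$, and summing these mutually orthogonal functions gives $p\in H^2(\T)$.

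The integrand in $B(u)$ equals
\[
p^2\ell''\Big[\tfrac14u\big(\ell''+\tfrac14\ell'^2\big)-mz\big(\ell''+m\ell'^2\big)-2mz'\ell'-z''\Big].
\]
This is a quadratic form in $(p,p',p'',p'^2/p)$ whose coefficients are linear in $u,z,z',z''$. Moreover, $u$ is a positive power of $p$. By mollification, \eqref{eq:B} holds whenever $p$ is a strictly positive $H^2$ function. We apply this to $p+\delta$ and let $\delta\downarrow0$. The coefficients converge uniformly, and $p'^2/(p+\delta)\to p'^2/p$ in $L^2$. This proves \eqref{eq:B}.
\end{proof}

\subsection{The implicit scheme and the proof of the contraction}\label{sec:scheme}

\begin{lemma}[Solvability of the scheme]\label{lem:resolvent}
For every $\tau>0$ and $f\in\calC$ there exists $z\in\calC$ with $z+\tau N(z)=f$.
\end{lemma}

\begin{proof}
Let $J$ be the set of $s\in[0,1]$ for which the equation with right-hand side $f_s=1+s(f-1)$ has a solution in $\calC$. Since $N(1)=0$, we have $0\in J$. Positive $C^4$ solutions are smooth by bootstrapping.

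The derivative $I+\tau DN(z):C^4(\T)\to C(\T)$ is a fourth-order operator with positive leading coefficient, so it is Fredholm of index zero. It is injective by Proposition \ref{prop:mono}. By the implicit function theorem, $J$ is open.

To see that $J$ is closed, let $z=U^\sigma=e^{\sigma\ell}$ be a solution for $f_s$. The constants below may depend on $f$ and $\tau$, but not on $s$. By \eqref{eq:mono}, $\|z-1\|\le\|f_s-1\|\le C$. We multiply the equation by $U^{-1-m}$ and use
\begin{equation}\label{eq:negative}
\int U^{-1}(U\ell'')''=\int\ell''(\ell'^2-\ell'')=-\|\ell''\|^2 .
\end{equation}
This gives
\[
\tau\sigma\|\ell''\|^2+\int f_sU^{-1-m}=\int zU^{-1-m}\le\frac12\int f_sU^{-1-m}+C\int z,
\]
where we split the integral according to whether $z\le\frac12\min f_s$ or not. Thus $\|\ell''\|$, $\int e^{-(1+m)\ell}$, and $\int e^{2\sigma\ell}$ are bounded, and so $\ell$ is bounded in $H^2$.

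The equation now bounds $(e^\ell\ell'')''$ uniformly. Hence $\ell$ is bounded in $C^4$, and then in every $C^k$. By the Arzel\`a--Ascoli theorem $J$ is closed, so $J=[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contraction}]
Let $u=\rho^\gamma$ and $\tilde u=\tilde\rho^\gamma$. Their continuity is part of Proposition \ref{prop:evi}. By a shift in time, we may take $s=0$ in \eqref{eq:contraction}.

Fix $t\in(0,T]$ and $z_0\in\calC$. For $\tau=t/n$, Lemma \ref{lem:resolvent} provides $z_1,\dots,z_n\in\calC$ with
\[
z_{i+1}+\tau N(z_{i+1})=z_i .
\]
Applying \eqref{eq:mono} to $z_{i+1}$ and $z_i$ gives $\|N(z_{i+1})\|^2\le\langle N(z_i),N(z_{i+1})\rangle$. Hence $\|N(z_i)\|\le L:=\|N(z_0)\|$ for all $i$. Expanding the square, we also have the discrete inequality
\[
\frac12\|u_{i\tau}-z_{i+1}\|^2-\frac12\|u_{i\tau}-z_i\|^2\le\tau\langle N(z_{i+1}),u_{i\tau}-z_{i+1}\rangle .
\]
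We add it to \eqref{eq:evi} on $[i\tau,(i+1)\tau]$ with $z=z_{i+1}$. If $\omega$ is the modulus of continuity of $u$ in $L^2(\T)$, we get
\[
\frac12\|u_{(i+1)\tau}-z_{i+1}\|^2-\frac12\|u_{i\tau}-z_i\|^2\le\int_{i\tau}^{(i+1)\tau}\langle N(z_{i+1}),u_{i\tau}-u_r\rangle\de r\le\tau L\,\omega(\tau).
\]
Summation yields
\[
\|u_t-z_n\|^2\le\|u_0-z_0\|^2+2tL\,\omega(t/n).
\]
The analogous estimate holds for $\tilde u$, with the same points $z_i$. Letting $n\to\infty$, we obtain
\[
\|u_t-\tilde u_t\|\le\|u_0-z_0\|+\|\tilde u_0-z_0\| .
\]
Since $\calC$ is dense in the non-negative functions of $L^2(\T)$, we can let $z_0\to\tilde u_0$. This proves \eqref{eq:contraction}.
\end{proof}

\subsection{On the range of exponents}\label{sec:range}

We now let $\alpha>0$ be arbitrary and show that costs of the form \eqref{eq:cost} force a restriction on $\alpha$.

\begin{proposition}[Necessary condition for contraction]\label{prop:limit}
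Let $G\in C^\infty((0,\infty))$ with $G'>0$. Assume that $t\mapsto\|G(\rho_t)-G(\tilde\rho_t)\|$ is non-increasing for all smooth positive local solutions $\rho,\tilde\rho$ of \eqref{eq:main}, of any masses. Then $h=1/G'^2$ satisfies
\begin{equation}\label{eq:hardy}
h''(r)\le-\frac{(\alpha-1)^2}{2r^2}\,h(r)\quad\forall\,r>0,
\end{equation}
and $|\alpha-1|\le1/\sqrt2$.
\end{proposition}

\begin{remark}[The Hellinger distance]\label{rem:hellinger}
For $G(r)=\sqrt r$ the function $h$ is linear, so \eqref{eq:hardy} holds only if $\alpha=1$.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
Write \eqref{eq:main} as $\partial_t\rho=-K(\rho)$, and set $a=G'^2$ and $n=\alpha-1$. We differentiate the squared distance at $t=0$ and let $\tilde\rho_0$ approach $\rho_0=\rho$ in a smooth direction $w$. This gives
\[
\int a(\rho)\,w\,DK(\rho)w+\frac12\int a'(\rho)w^2K(\rho)\ge0 .
\]
Take $\rho=r+\varepsilon\phi$ and $w=1+\varepsilon\xi\phi$, with $\phi=\cos2\pi x$, $r>0$, and $\xi\in\R$. The functions
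\[
K(\rho)=\varepsilon r^n\phi''''+O(\varepsilon^2),\qquad DK(\rho)w=\varepsilon r^n(\xi+n/r)\phi''''+O(\varepsilon^2)
\]
have mean zero. At order $\varepsilon^2$ we therefore obtain
\[
(a'+a\xi)(\xi+n/r)+a'\xi+\tfrac12a''\ge0\quad\forall\,\xi\in\R,
\]
with $a$ evaluated at $r$. The discriminant condition is $4a'^2+n^2a^2/r^2\le2aa''$, which is \eqref{eq:hardy}.

For $\psi\in C_c^\infty((0,\infty))$, we multiply \eqref{eq:hardy} by $\psi^2/h$ and integrate by parts:
\[
\frac{n^2}2\int_0^\infty\frac{\psi^2}{r^2}\de r\le\int_0^\infty\Big(2\psi\psi'\frac{h'}h-\psi^2\frac{h'^2}{h^2}\Big)\de r\le\int_0^\infty\psi'^2\de r .
\]
The best constant in Hardy's inequality is $1/4$, so $n^2\le1/2$.
\end{proof}

\section{Uniqueness for positive data}\label{sec:positive}

\begin{theorem}[Positive data]\label{thm:positive}
Let $\rho_0\in C^\infty(\T)$ be positive. For every $\alpha\ge7/8$ and $T>0$, there is exactly one weak solution of \eqref{eq:main} starting from $\rho_0$. If $\alpha\ge5/3$, this solution is smooth and lies between two positive constants that do not depend on $T$.
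\end{theorem}

For $\alpha\le5/3$, the first assertion follows from Theorem \ref{thm:contraction} and Remark \ref{rem:edi}. For $\alpha\ge5/3$ we construct a global smooth solution and compare it with any weak solution, using relative entropy as the cost.

\subsection{Weak--strong uniqueness}\label{sec:ws}

\begin{proposition}[Weak--strong uniqueness]\label{prop:ws}
Let $\alpha>0$, and let $\tilde\rho$ be a smooth positive solution on $[0,T]\times\T$. Every weak solution $\rho$ with $\rho_0=\tilde\rho_0$ coincides with $\tilde\rho$.
\end{proposition}

\begin{proof}
Set $r=\rho/\tilde\rho$, $w=r^{\alpha/2}=y/\tilde y$, and $d=\ell-\tilde\ell=\log w^2$. Since the masses agree,
\[
H:=\int\rho\log r=\int\tilde\rho\,\Psi(r)\ge0,\qquad\Psi(r):=r\log r-r+1 .
\]
We use Lemma \ref{lem:chain} for the entropy, and \eqref{eq:weak} with the smooth time-dependent test function $\log\tilde\rho$. Then $H$ is absolutely continuous and
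\[
\alpha^2\ddt H=-\int U\ell''d''+\alpha\int r\,(\tilde U\tilde\ell'')''.
\]
At a.e.\ time $w\in H^2(\T)$, so that $\int r^\alpha(\tilde U\tilde\ell'')''=\int U(d''+d'^2)\tilde\ell''$. Therefore
\[
\alpha^2\ddt H=-\int Ud''^2+\int\tilde\ell''\,Ud'^2-\int\big(r^\alpha-1-\alpha(r-1)\big)(\tilde U\tilde\ell'')''.
\]

Lemma \ref{lem:ibp}, applied to $w$, gives $\int Ud''^2\ge2c_0\|w''\|^2$ with $c_0=2\min\tilde U$. We also have
\[
Ud'^2=4\tilde Uw'^2,\qquad\|w'\|^2\le\|w-1\|\,\|w''\|,\qquad|r^\alpha-1-\alpha(r-1)|\le C\big((w-1)^2+\Psi(r)\big).
\]
Hence, with $C$ depending only on $\alpha$ and $\tilde\rho$,
\begin{equation}\label{eq:ws}
\alpha^2\ddt H\le-c_0\|w''\|^2+C\|w-1\|^2+CH .
\end{equation}

Equality of the masses forces $w=1$ at some point, so $\|w-1\|_\infty\le\|w''\|$. For $R>1$ we have $(w-1)^2\le C_R\Psi(r)$ on $\{r\le R\}$, while $\{r>R\}$ has measure at most $C/R$. Thus
\[
\|w-1\|^2\le C_RH+\frac CR\|w''\|^2 .
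\]
For $R$ large, \eqref{eq:ws} becomes $\ddt H\le CH$. Since $H(0)=0$, Gronwall's lemma gives $H=0$.
\end{proof}

\subsection{Absence of vacuum}\label{sec:vacuum}

The useful variable is $P=\rho^{(\alpha-1)/3}$, which is linear on the support of the travelling fronts of Example \ref{ex:front}.

\begin{proposition}[Two Lyapunov functionals]\label{prop:lyap}
Let $\alpha\ge5/3$. Along every smooth positive solution, $\|P'\|^2$ and $\int P^{-3}$ are non-increasing.
\end{proposition}

\begin{proof}
We have $P^{-3}=U^{-\nu}$. By \eqref{eq:ell} and \eqref{eq:negative}, $\ddt\int P^{-3}=-\nu\|\ell''\|^2\le0$.

Let $\kappa=\nu/3\in[\frac2{15},\frac13)$, so that $P=U^\kappa$. Set $k=\kappa(1-2\kappa)$ and
\[
a=\ell'''+\ell'\ell'',\qquad b=\ell'\ell''+\kappa\ell'^3,\qquad f=\ell'^3 .
\]
Since $(U\ell'')'=Ua$, equation \eqref{eq:ell} gives
\begin{align*}
\frac1{2\kappa^2}\ddt\|P'\|^2&=-\int U^{2\kappa}(\ell''+\kappa\ell'^2)\,\partial_t\ell=\int U^{5\kappa-1}(\ell''+\kappa\ell'^2)(U\ell'')''\\
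&=-\int U^{5\kappa}\,a\,\big(a+(7\kappa-2)b+kf\big).
\end{align*}
We use the two identities
\[
(U^{5\kappa}\ell'^5)'=5U^{5\kappa}bf,\qquad(U^{5\kappa}\ell'^3\ell'')'=U^{5\kappa}\big(af+3b^2-(1+\kappa)bf+kf^2\big).
\]
By the first, multiples of $U^{5\kappa}bf$ can be added to the last integrand freely. Adding also $k$ times the second, we arrive at
\[
\frac1{2\kappa^2}\ddt\|P'\|^2=-\int U^{5\kappa}\Big[(a+kf)^2+(7\kappa-2)(a+kf)\,b+3kb^2\Big].
\]
The bracket is non-negative if $12k-(7\kappa-2)^2=-73\kappa^2+40\kappa-4$ is non-negative. This polynomial is concave, and equals $8/225$ at $\kappa=2/15$ and $11/9$ at $\kappa=1/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
It remains to consider $\alpha\ge5/3$. Let $\rho$ be a smooth positive solution starting from $\rho_0$, on its maximal interval $[0,T_*)$. At each time $\rho$ takes the value $\int\rho_0$ somewhere, and
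\[
\operatorname{osc}P\le\|P'\|,\qquad\operatorname{osc}P^{-1/2}\le\frac12\|P'\|\Big(\int P^{-3}\Big)^{1/2}.
\]
By Proposition \ref{prop:lyap}, $\rho$ stays between two positive constants depending only on $\alpha$ and $\rho_0$. It also follows that $\ell$ is bounded in $H^1(\T)$ on $[0,T_*)$.

Let $n\ge2$ and $\Lambda=\|\ell^{(n+2)}\|$. By \eqref{eq:ell},
\[
\partial_x^{n-2}\partial_t\ell=-e^{\nu\ell}\big(\ell^{(n+2)}+E_n\big),
\]
where $E_n$ is a linear combination of products $\ell^{(i_1)}\cdots\ell^{(i_j)}$ with $j\ge2$, all orders at least $1$, and $i_1+\dots+i_j=n+2$. Interpolation with the bound on $\|\ell'\|$ gives, for $1\le i\le n+1$,
\[
\|\ell^{(i)}\|\le C\Lambda^{\frac{i-1}{n+1}},\qquad\|\ell^{(i)}\|_\infty\le C\Lambda^{\frac{i-1/2}{n+1}} .
\]
Each product thus has $L^2$ norm at most $C\Lambda^{(2n+3-j)/(2n+2)}$. Consequently, for some $c_1>0$,
\[
\frac12\ddt\|\ell^{(n)}\|^2=\int\ell^{(n+2)}\,\partial_x^{n-2}\partial_t\ell\le-c_1\Lambda^2+C\Lambda\Big(1+\Lambda^{\frac{2n+1}{2n+2}}\Big)\le C_n .
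\]

If $T_*$ were finite, all derivatives of $\ell$ would stay bounded. Then $\ell$ would have a smooth limit at $T_*$, from which the solution could be continued. Hence $T_*=\infty$. By Proposition \ref{prop:ws}, there is no other weak solution with datum $\rho_0$.
\end{proof}

\begin{continued}{ex:mass}
For $\alpha=2$ the two functionals are $\int(\partial_x\rho^{1/3})^2$ and $\int\rho^{-1}$. Every smooth positive datum, of any size, has a global smooth positive solution. By Remark \ref{rem:edi}, every limit of the mass-action network obtained in \cite[Result B]{MiSS25} from well-prepared approximations of such a datum equals this solution.
\end{continued}

\end{document}
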